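\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ue}{\mathcal{U}_{v}(\widehat{\mathfrak{sl}}_{e})}
\newcommand{\us}{\underline{s}}
\newcommand{\ut}{\underline{t}}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\uem}{\underline{\emptyset}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\both}{{\bullet}}
\newcommand{\none}{{\circ}}

\begin{document}

\title{An elementary proof of the crystal isomorphisms between Uglov
multipartitions}
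\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the description, due to Jacon and Lecouvey, of the
isomorphisms between the $\Ue$-crystals labelled by Uglov multipartitions,
and of their embedding of these crystals in type $A_{\infty}$. Two adjacent
components of a multipartition are written as one word in four letters. The
crystal operators then act by a table of three lines, and the isomorphism is
a reversal of unmatched brackets which preserves each line. Only the
signature rule is used. In particular, the Nakayashiki--Yamada formula for
the combinatorial $R$-matrix in type $A_{\infty}$ is proved rather than
assumed.
\end{abstract}

\section{Introduction}

Let $\us=(s_{0},\dots,s_{\ell-1})\in\Z^{\ell}$ be a multicharge. The Fock
space attached to $\us$ contains the irreducible $\Ue$-module of highest
weight $\Lambda_{s_{0}}+\dots+\Lambda_{s_{\ell-1}}$, the indices being read
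modulo $e$. The crystal of this module is thereby realized as a graph
$B_{e}^{\us}$, whose vertices are the Uglov multipartitions
\cite{JMMO,FLOTW,Ug}. Multicharges with the same residues, up to order, give
different labellings of one crystal. By Ariki's theory \cite{Ari}, they also
give different labellings of the simple modules of the same Ariki--Koike
algebras.

Extending the level two result of \cite{Jac}, Jacon and Lecouvey \cite{JL}
determined the bijections between these labellings. They are composed of
cyclic shifts of the components and of combinatorial $R$-matrices acting on
two adjacent components. Our aim is to prove this theorem (Propositions 5.2.1
and 5.2.2 with Corollary 2.3.3 of \cite{JL}) directly from the signature
rule, for all $e$, $\ell$ and $\us$. We also obtain the embedding of
$B_{e}^{\us}$ in a crystal of type $A_{\infty}$ (Theorem 4.2.2 of \cite{JL}).
Numbers refer to the arXiv version of \cite{JL}.

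The original proof builds the embedding by two inductions on the rank,
through an auxiliary affine crystal. It then truncates to finite type $A$ in
order to quote the computation of the $R$-matrix by Nakayashiki and Yamada
\cite{NY}. Gerber \cite[Section 4]{Ger} later showed that every
$A_{\infty}$-crystal isomorphism between Fock spaces is an affine one.
Combined with \cite{NY}, this is the shortest earlier route that we know.
Instead of \cite{NY}, one may use the commutation of the two crystal
structures on binary matrices \cite{vL}: by means of jeu de taquin, Gerber
and Lecouvey \cite[Section 2]{GL} identify the $R$-matrix with the
Lascoux--Sch\"utzenberger reflection \cite{LS} of the second structure. The
isomorphisms are also related to level-rank duality \cite{Ger2} and to
wall-crossing for Cherednik algebras \cite{Lo,JL2}.

We borrow three ideas: the reflection of \cite{LS} in the role it has in
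\cite{GL}, the passage from type $A_{\infty}$ to affine type \cite{JL,Ger},
and the encoding of two columns by a word in four letters, which is that of
the weight diagrams of Brundan and Stroppel \cite{BS}. The simplification
comes from taking the reflection on such words as the \emph{definition} of
the map. It is insensitive to three kinds of factors, and a crystal operator
does nothing but delete one of these factors and insert another. This
observation replaces the theorems on $R$-matrices, jeu de taquin and double
crystals. A single lemma on bracket cancellation then gives both the
embedding and the affine isomorphisms. There is no induction on the rank and
no crystal of finite type, and we do not need to know in advance that an
isomorphism exists.

Section 2 contains the cancellation lemma and the case of two columns. In
Section 3 we define the affine crystals and derive the embedding. The main
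theorem and its consequences are in Section 4.

\section{Crystals in type $A_{\infty}$}

\subsection{Background on the signature rule}

Let $w$ be a finite word in the letters $A$ and $R$. Deleting factors $RA$ as
long as possible leaves the \emph{reduced word} $\widetilde{w}=A^{p}R^{q}$.
The surviving letters do not depend on the order of the deletions: they are
the unmatched ones when $R$ is read as an opening bracket and $A$ as a
closing bracket. If $p>0$, the rightmost surviving $A$ is the \emph{good
letter} of $w$.

\begin{lemma}
\label{lem_cut}Let $w=w_{1}\cdots w_{r}$, where some factors may be empty.
The words $\widetilde{w}_{1},\dots,\widetilde{w}_{r}$ determine whether $w$
has a good letter, and which factor $w_{t}$ contains it. That letter is then
the good letter of $w_{t}$.
\end{lemma}

\begin{proof}
We may begin by reducing each factor, whence the first assertion. Write
$\widetilde{w}_{t}=A^{p}R^{q}$. An $A$ can be deleted only when it directly
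follows an $R$, so these $p$ letters disappear from left to right. If one of
them survives, so does the last, which is therefore the only one that can be
good in $w$.
\end{proof}

\subsection{Columns and multipartitions}

A \emph{column} is a subset $X\subset\Z$ which is bounded above and contains
all sufficiently negative integers. It has \emph{charge} $s$ if it has $s-m$
entries greater than $m$ for $m\ll0$. Partitions correspond bijectively to
columns of charge $s$ by
\[
\lambda\longmapsto X=\{\lambda_{r}-r+1+s\mid r\geq1\}.
\]
The node in row $r$ and column $r'$ has \emph{content} $r'-r+s$. Adding a
node of content $j$ replaces $j$ by $j+1$ in $X$. Thus $\lambda$ has at most
one addable or removable node of content $j$. It has an addable one when
$X\cap\{j,j+1\}=\{j\}$, and a removable one when $X\cap\{j,j+1\}=\{j+1\}$.

Fix $\us\in\Z^{\ell}$. We identify a multipartition
$\ula=(\lambda^{(0)},\dots,\lambda^{(\ell-1)})$ with
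$X_{\ell-1}\otimes\dots\otimes X_{0}$, where $X_{c}$ is the column of
$\lambda^{(c)}$ of charge $s_{c}$. Its \emph{rank} $|\ula|$ is its number of
nodes. For $j\in\Z$, list the addable and removable nodes of content $j$ of
$\lambda^{(\ell-1)},\dots,\lambda^{(0)}$, in this order, writing $A$ for
addable and $R$ for removable. Call this word $W_{j}=W_{j}(\ula)$. The
operator $\tf_{j}$ adds the node given by the good letter of $W_{j}$, and
returns $0$ if there is none.

The arrows $\ula\overset{j}{\rightarrow}\tf_{j}\ula$ form a graph
$G_{\infty}^{\us}$ on the set of all multipartitions. This is the crystal
$B_{\infty}(\omega_{s_{\ell-1}})\otimes\dots\otimes
B_{\infty}(\omega_{s_{0}})$ of \cite{JL}. The vertices reached by oriented
paths from the empty multipartition $\uem$ form the highest weight crystal
$B_{\infty}^{\us}$. Crystal isomorphisms are isomorphisms of coloured
oriented graphs, and all maps are extended by $0\mapsto0$.

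\subsection{The crystal isomorphism for two columns}

Let $X$ and $Y$ be columns of charges $k$ and $l$. We write $X\otimes Y$ as a
word indexed by $\Z$, whose letter at the place $j$ is
\[
\both\ \text{ if }j\in X\cap Y,\qquad a\ \text{ if }j\in X\setminus Y,\qquad
b\ \text{ if }j\in Y\setminus X,\qquad\none\ \text{ otherwise.}
\]
Both $W_{j}$ and $\tf_{j}$ involve only the factor at the places $j,j+1$.
With $x$ standing for $a$ or $b$, they are as follows.
\begin{equation}
\begin{array}{l|l}
\text{action of }\tf_{j} & \text{successive words }W_{j}\\ \hline
\both\none\ \rightarrow\ ab\ \rightarrow\ \none\both\ \rightarrow\ 0\quad
& AA,\ AR,\ RR\\
x\none\ \rightarrow\ \none x\ \rightarrow\ 0 & A,\ R\\
\both x\ \rightarrow\ x\both\ \rightarrow\ 0 & A,\ R
\end{array}
\label{table}
\end{equation}
The five factors absent from the table have empty reduced word, since $W_{j}$
is $RA$ for $ba$ and is empty for $aa$, $bb$, $\none\none$ and $\both\both$.

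\begin{definition}
Let $w$ be a word in $\both,a,b,\none$ with finitely many letters $a$ and
$b$. Delete the letters $\both$ and $\none$, then delete factors $ab$ as long
as possible. The surviving letters, which we call free, form a word
$b^{p}a^{q}$. The word $\rho(w)$ is obtained from $w$ by writing $b^{q}a^{p}$
at the places of the free letters.
\end{definition}

This is again a bracket matching, so the order of the deletions is
irrelevant. Hence:
\begin{itemize}
\item[$(\ast)$] a letter $\both$, a letter $\none$ or a factor $ab$ is left
unchanged by $\rho$, and deleting it does not alter the action of $\rho$ on
the other letters.
\end{itemize}
The deletions made in $w$ can also be made in $\rho(w)$, where they leave
$b^{q}a^{p}$. So $\rho$ is an involution. For $w=X\otimes Y$ we have
$q-p=k-l$, and $\rho$ moves $|k-l|$ entries from the column of larger charge
to the other one. It therefore exchanges the two charges. On the empty
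bipartition, where $a$ and $b$ do not both occur, it just swaps the columns.
Thus $\rho(\uem)=\uem$.

\begin{proposition}
\label{prop_rho}For every $w=X\otimes Y$ and every $j\in\Z$,
\[
\widetilde{W}_{j}(\rho(w))=\widetilde{W}_{j}(w)\qquad\text{and}\qquad
\tf_{j}\rho(w)=\rho(\tf_{j}w).
\]
In particular $\rho$ is an isomorphism from
$B_{\infty}(\omega_{k})\otimes B_{\infty}(\omega_{l})$ to
$B_{\infty}(\omega_{l})\otimes B_{\infty}(\omega_{k})$.
\end{proposition}

\begin{proof}
Write $w=uzv$, where $z$ occupies the places $j,j+1$. Keep $u$ and $v$ fixed
and let $z$ run along one line of (\ref{table}). Deletions as in $(\ast)$
inside $z$ turn all these words into one and the same word, namely $uv$ for
the first line and $uxv$ for the other two. Write its image under $\rho$ as
$u'v'$ or $u'x'v'$ accordingly. By $(\ast)$, the map $\rho$ sends our line,
entry by entry, to the same line placed between $u'$ and $v'$, with $x'$
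instead of $x$. Both equalities follow when $z$ occurs in (\ref{table}).

If $z$ does not occur there, neither does the corresponding factor of
$\rho(w)$, by what precedes and because $\rho$ is an involution. Both reduced
words are then empty, and $\tf_{j}$ vanishes on $w$ and on $\rho(w)$.
\end{proof}

\subsection{Link with the Nakayashiki--Yamada rule}

In \cite{JL} the isomorphism is given by the following rule from \cite{NY}.
Choose $m$ such that $X$ and $Y$ contain all integers $\leq m$, and disregard
these entries.
\begin{itemize}
\item If $k\geq l$, each $j\in Y$, in increasing order, selects the largest
unselected entry $\leq j$ of $X$ or, failing that, the largest unselected
entry of $X$. The entries of $X$ left unselected are moved to $Y$.
\item If $k<l$, each $j\in X$, in increasing order, selects the smallest
unselected entry $\geq j$ of $Y$ or, failing that, the smallest unselected
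entry of $Y$. The entries of $Y$ left unselected are moved to $X$.
\end{itemize}

\begin{proposition}
\label{prop_NY}This rule computes $\rho(X\otimes Y)$.
\end{proposition}

\begin{proof}
Suppose $k\geq l$. By the usual parking argument, the selected set does not
depend on the order in which the entries of $Y$ choose. Indeed, consider two
entries that choose consecutively. If they aim at different entries of $X$,
each gets its own in either order. If they aim at the same one, they take it
and the next unselected entry in decreasing cyclic order.

So let the letters $\both$ choose first; each selects its own place. Next
take the letters $b$ of the deleted factors $ab$, in the order of deletion;
each selects its own $a$. Finally, the $p$ free letters $b$ of $b^{p}a^{q}$
find nothing on their left, and select the last $p$ letters $a$. The first
$q-p$ free letters $a$ are thus changed into $b$, which gives $b^{q}a^{p}$.
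The case $k<l$ is the mirror image, with $a$ and $b$ interchanged.
\end{proof}

\begin{example}
Let $X$ and $Y$ contain all integers $\leq0$, their other entries being
$2,3,4,7$ and $1,4,5$ respectively. At the places $1,\dots,7$ we have, with
the free letters underlined,
\[
\underline{b}\ \underline{a}\ a\ \both\ b\ \none\ \underline{a}
\quad\overset{\rho}{\longmapsto}\quad
\underline{b}\ \underline{b}\ a\ \both\ b\ \none\ \underline{a}.
\]
In the rule, $1,4,5$ select $7,4,3$, and it is again $2$ that moves to $Y$.
\end{example}

\noindent\textbf{Remark:} There is no other isomorphism, so $\rho$ is the map
$\psi_{k,l}$ of \cite{JL}. Indeed, by (\ref{table}), the vertices without
incoming arrows are the words $\cdots\both\both\,b^{p}a^{q}\,\none\none\cdots$.
For given charges, such a word is determined by the place of its last
$\both$, which is the smallest colour of an arrow leaving it. Every vertex is
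reached from one of these words, since arrows increase the rank.

\section{Crystals in type $A_{e-1}^{(1)}$}

\subsection{Crystal graph of the Fock space}

Let $e$ be a positive integer. Two orders on nodes are in use, and we treat
them together by fixing $d\in\{e,-e\}$. For $i\in\Z/e\Z$, choose $j\in i$ and
form the finite word
\begin{equation}
w_{i}(\ula)=\cdots W_{j-d}(\ula)\,W_{j}(\ula)\,W_{j+d}(\ula)\cdots.
\label{concat}
\end{equation}
It lists all addable and removable nodes of residue $i$. The operator
$\tF_{i}$ adds the node given by its good letter, and returns $0$ if there is
none. Let $G_{e}^{\us}$ be the resulting graph on all multipartitions. It is
the graph denoted in \cite[Section 3.2]{JL} by $B_{e}^{\us,+}$ if $d=-e$, and
by $B_{e}^{\us,-}$ if $d=e$.

\begin{definition}
We write $B_{e}^{\us}$ for the subgraph of $G_{e}^{\us}$ on the vertices
reached by oriented paths from $\uem$. These vertices are the Uglov
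multipartitions.
\end{definition}

For $e\geq2$, the graph $G_{e}^{\us}$ is the crystal of the Fock space, and
$B_{e}^{\us}$ is the connected component realizing the crystal of highest
weight $\sum_{c}\Lambda_{s_{c}}$ \cite{JMMO,FLOTW,Ug}. The proofs use only
the combinatorial definition.

\subsection{Embedding in type $A_{\infty}$}

\begin{theorem}
\label{th_embed}An arrow of $G_{e}^{\us}$ which adds a node of content $j$ is
an arrow of colour $j$ in $G_{\infty}^{\us}$. Hence
$\ula\mapsto\lambda^{(\ell-1)}\otimes\dots\otimes\lambda^{(0)}$ embeds
$B_{e}^{\us}$ in $B_{\infty}^{\us}$: if
$\ula=\tF_{i_{1}}\cdots\tF_{i_{n}}\uem$, and $j_{t}$ is the content of the
node added by $\tF_{i_{t}}$, then $\ula=\tf_{j_{1}}\cdots\tf_{j_{n}}\uem$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_cut}, the good letter of (\ref{concat}) is the good letter
of the factor $W_{j}$ containing it.
\end{proof}

\section{Isomorphisms between the crystals of Uglov multipartitions}

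\subsection{Action of the extended affine symmetric group}

For $1\leq c\leq\ell-1$, let $\sigma_{c}$ exchange the entries $s_{c-1}$ and
$s_{c}$ of a multicharge, and put
\[
\tau(\us)=(s_{1},\dots,s_{\ell-1},s_{0}+d).
\]
Composing $\tau^{\pm1}$ with permutations, one can add $\pm e$ to any single
entry. So these maps generate the extended affine symmetric group
$\widehat{S}_{\ell}$, and two multicharges lie in one orbit exactly when they
have the same residues up to order.

Let $\Sigma_{c}(\ula)$ be obtained from
$\ula=X_{\ell-1}\otimes\dots\otimes X_{0}$ by replacing
$X_{c}\otimes X_{c-1}$ with $\rho(X_{c}\otimes X_{c-1})$. By Proposition
\ref{prop_NY}, this amounts to applying the Nakayashiki--Yamada rule to these
two columns. Put also
\[
\Xi(\ula)=(\lambda^{(1)},\dots,\lambda^{(\ell-1)},\lambda^{(0)}).
\]

\begin{theorem}
\label{th_main}For every multicharge $\us$, the maps
\[
\Xi:G_{e}^{\us}\rightarrow G_{e}^{\tau(\us)}\qquad\text{and}\qquad
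\Sigma_{c}:G_{e}^{\us}\rightarrow G_{e}^{\sigma_{c}(\us)}
\]
are crystal isomorphisms sending $\uem$ to $\uem$. For $\ut=g(\us)$ with
$g\in\widehat{S}_{\ell}$, there is a unique isomorphism
$\Gamma_{\us,\ut}:B_{e}^{\us}\rightarrow B_{e}^{\ut}$. It is obtained by
writing $g$ in any way as a product of the $\sigma_{c}$ and $\tau^{\pm1}$,
and composing the corresponding maps $\Sigma_{c}$ and $\Xi^{\pm1}$.
\end{theorem}

\begin{proof}
Both maps are bijections and send $\uem$ to $\uem$. We show that they commute
with $\tF_{i}$.

The word (\ref{concat}) visits the pairs (content, component) in the order
\[
\dots,\ (j,\ell-1),\ \dots,\ (j,1),\ (j,0),\ (j+d,\ell-1),\ \dots
\]
Passing from $(\ula,\us)$ to $(\Xi(\ula),\tau(\us))$ moves each node one step
along this list. The word $w_{i}$ is unchanged, so $\Xi$ commutes with
$\tF_{i}$.

Now cut $w_{i}(\ula)$ into the factors $W_{j}(X_{c}\otimes X_{c-1})$, for
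$j\in i$, and the single letters coming from the other components. Cut
$w_{i}(\Sigma_{c}(\ula))$ in the same way. The single letters are the same,
and corresponding factors have equal reduced words by Proposition
\ref{prop_rho}. By Lemma \ref{lem_cut}, either $\tF_{i}$ vanishes on both
multipartitions, or the two good letters lie in corresponding factors. If
these factors are single letters, $\tF_{i}$ adds the same node on both sides,
in a component that $\Sigma_{c}$ does not involve. Otherwise $\tF_{i}$ acts
on $X_{c}\otimes X_{c-1}$ and on $\rho(X_{c}\otimes X_{c-1})$ as $\tf_{j}$,
with the \emph{same} $j$, and $\tf_{j}$ commutes with $\rho$ by Proposition
\ref{prop_rho}. So $\Sigma_{c}$ commutes with $\tF_{i}$.

The composite attached to $g$ therefore restricts to an isomorphism
$B_{e}^{\us}\rightarrow B_{e}^{\ut}$. Any such isomorphism fixes $\uem$, the
only vertex without incoming arrows, and is then determined along the paths
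starting there.
\end{proof}

\begin{example}
Take $e=2$, $d=-2$ and $\us=(2,0)$. Then
$\ula=\tF_{1}^{2}\tF_{0}^{2}\uem=((1,1),(1,1))$, with columns
$X_{1}=\{1,0,-2,-3,\dots\}$ and $X_{0}=\{3,2,0,-1,\dots\}$. At the places
$-1,\dots,3$ we find
\[
\underline{b}\ \both\ a\ b\ \underline{b}
\quad\overset{\rho}{\longmapsto}\quad
\underline{a}\ \both\ a\ b\ \underline{a}.
\]
Thus $\Sigma_{1}(\ula)=\{3,1,0,-1,\dots\}\otimes\{2,0,-2,-3,\dots\}$, which
is the bipartition $((2,1),(1))$. This is indeed
$\tF_{1}^{2}\tF_{0}^{2}\uem$ for the multicharge $(0,2)$.
\end{example}

\noindent\textbf{Remark:} In \cite[Proposition 5.2.1]{JL}, the entry
$s_{0}+e$ is printed together with the order corresponding to $d=-e$. That
sign is the right one for $d=e$, and has to be reversed for $d=-e$. For
instance, when $d=-e$ we have $\tF_{0}\uem=((1),\emptyset)$ for both $(0,0)$
and $(0,e)$. The group $\widehat{S}_{\ell}$ is the same for the two signs.

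\subsection{A non recursive description of the Uglov multipartitions}

Let $e\geq2$, $d=e$ and $0\leq t_{0}\leq\dots\leq t_{\ell-1}<e$. By
\cite{FLOTW}, a multipartition $\ula$ belongs to $B_{e}^{\ut}$ if and only if
\begin{enumerate}
\item $\lambda_{r}^{(c)}\geq\lambda_{r+t_{c+1}-t_{c}}^{(c+1)}$ and
$\lambda_{r}^{(\ell-1)}\geq\lambda_{r+e+t_{0}-t_{\ell-1}}^{(0)}$ for all
$r\geq1$ and $0\leq c\leq\ell-2$;
\item for each $m>0$, the residues of the last nodes of the rows of length
$m$ do not exhaust $\Z/e\Z$.
\end{enumerate}
Conjugating each component and replacing $t_{c}$ by $e-1-t_{c}$ changes each
content $j$ into $e-1-j$, and so exchanges the two values of $d$. This
describes $B_{e}^{\ut}$ for $d=-e$ and $e>t_{0}\geq\dots\geq t_{\ell-1}\geq0$.
In both cases one speaks of FLOTW multipartitions. For either value of $d$,
each orbit contains exactly one multicharge $\ut$ of the above kind, so
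Theorem \ref{th_main} gives \cite[Proposition 5.3.1]{JL}:

\begin{corollary}
The Uglov multipartitions for $\us$ are the images under $\Gamma_{\ut,\us}$
of the FLOTW multipartitions for $\ut$.
\end{corollary}

\subsection{Isomorphism classes}

As a last application, \cite{JL} considers the class $\mathfrak{C}(\ula)$ of
$\ula\in B_{e}^{\us}$, made of all $\Gamma_{\us,\ut}(\ula)$ with $\ut$ in the
orbit of $\us$. The bound printed in \cite[Theorem 5.4.2]{JL} is too small in
some cases. For $e=3$, $d=-3$, $\us=(2,0)$ and rank $2$ it equals $2$,
whereas $\tF_{0}\tF_{2}\uem$ is $((1),(1))$, $((2),\emptyset)$ and
$(\emptyset,(2))$ for the multicharges $(2,0)$, $(-1,0)$ and $(3,-1)$
respectively. It remains true that an explicit finite set of multicharges
suffices.

\begin{proposition}
Let $|\ula|=n$. Every element of $\mathfrak{C}(\ula)$ arises from a
multicharge $\ut$ whose smallest entry lies in $\{0,\dots,e-1\}$ and whose
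entries, once sorted, have consecutive differences smaller than $n+e$.
\end{proposition}

\begin{proof}
Suppose that the sorted entries of $\ut$ have a gap of at least $n+e$. Let
$\ut'$ be obtained by subtracting $e$ from all entries above the gap. Take
$\umu$ of rank smaller than $n$. The content of an addable or removable node
of $\mu^{(c)}$ differs from the charge of $\mu^{(c)}$ by at most
$|\mu^{(c)}|$. So, for $\ut$ as for $\ut'$, such nodes in the components
above the gap have larger contents than those in the components below it. The
words $w_{i}(\umu)$ are thus the same for $\ut$ and $\ut'$, and
$\Gamma_{\ut,\ut'}$ is the identity in rank $n$. Repeat this until no such
gap is left. Then add a suitable multiple of $e$ to all entries, which
changes no word $w_{i}$.
\end{proof}

\end{document}
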